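\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\catA}{\mathscr{A}}
\newcommand{\catI}{\mathscr{I}}
\newcommand{\catJ}{\mathscr{J}}
\newcommand{\catK}{\mathscr{K}}
\newcommand{\catL}{\mathscr{L}}
\newcommand{\catP}{\mathscr{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\unit}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

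\begin{document}

\title[Classifying ideals without Stone duality]{Classifying ideals in noncommutative tensor triangular geometry without Stone duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Deyn and Miller showed that the semiprime thick $\otimes$-ideals of a monoidal triangulated category correspond to the open subsets of the pseudo-Hochster dual of its Balmer spectrum. We prove this in one paragraph from the definitions, by the classical hull--kernel argument. We also give a short proof of their criterion for the classification to take Balmer's form. It rests on the observation that compact detection holds exactly when directed unions of semiprime ideals are semiprime.
\end{abstract}

\maketitle

\section*{Introduction}

Once a town has been reached by the long road, it is worth looking for the footpath. The town in this note is the classification of ideals in noncommutative tensor triangular geometry.

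Balmer \cite{Bal05} classified the radical thick $\otimes$-ideals of a tensor triangulated category $\catK$ by the Thomason subsets of its spectrum $\Spc(\catK)$. Buan--Krause--Solberg \cite{BKS07} and Kock--Pitsch \cite{KP17} recast this result in terms of lattices. Nakano--Vashaw--Yakimov \cite{NVY22} developed the theory for a tensor product that need not be symmetric, where semiprime ideals take the place of radical ones. Balmer's classification survives under additional hypotheses \cite{MR23,Row24}, but an example of Huang--Vashaw \cite[Example 7.7]{HV25} shows that it fails in general.

The general statement was found by De Deyn--Miller \cite{DM25}, following work of Gratz--Stevenson \cite{GS23}. Their proof has four steps. They establish an inclusion for products of semiprime hulls, use it to identify the prime ideals with the meet-prime elements of the lattice $T_s(\catK)$ of semiprime ideals, show that this lattice is a spatial frame, and apply Stone duality \cite[Lemma 4.6, Proposition 4.7, Corollary 4.9, Theorem 4.11]{DM25}.

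\begin{question}
Which of these steps does the classification need?
\end{question}

It needs none of them. The proof given here of their main theorem quotes no result, and it uses neither Zorn's lemma nor the exactness of the tensor product. We write $\Omega(X)$ for the lattice of open subsets of a space $X$.

\begin{thmA}[{\cite[Theorem A]{DM25}}; Theorem \ref{thm:A} below]
Let $\catK$ be an essentially small monoidal triangulated category. The supports of objects form an open base for a topology on the set of prime ideals. If $\Spc(\catK)^\nu$ denotes the resulting space, then
\[
T_s(\catK)\longrightarrow\Omega(\Spc(\catK)^\nu),\qquad \catI\longmapsto\bigcup_{x\in\catI}\supp(x),
\]
is a natural isomorphism of complete lattices.
\end{thmA}

In particular $T_s(\catK)$ is a spatial frame. Its points are identified in Proposition \ref{prop:sober}, so the second and third steps above become consequences of the theorem.

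The companion result of \cite{DM25} says when Theorem A takes Balmer's form. Let $\langle x\rangle_s$ be the smallest semiprime ideal containing $x$, and let $t_s(\catK)$ be the poset of these \emph{principal} semiprime ideals.

\begin{definition*}[\cite{DM25}]
\hfill
\begin{enumerate}
\item $\catK$ is \emph{principally closed} if the intersection of any two principal semiprime ideals is principal.
\item $\catK$ has \emph{compact detection} if for each object $x$ there is an object $s_x$ such that $x$ and $x\otimes s_x\otimes x$ lie in the same semiprime ideals.
\end{enumerate}
\end{definition*}

\begin{thmB}[{\cite[Theorem B]{DM25}}; proved in \S\ref{sec:together}]
For an essentially small monoidal triangulated category $\catK$, the following are equivalent:
\begin{enumerate}
\item $\catK$ is principally closed and has compact detection;
\item $t_s(\catK)$ is a bounded distributive lattice and is the set of compact elements of $T_s(\catK)$;
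\item $\Spc(\catK)$ is spectral, and its quasi-compact open subsets are exactly the complements of the supports of objects.
\end{enumerate}
When they hold, the map of Theorem A is an order-preserving bijection from $T_s(\catK)$ onto the set $\Th(\Spc(\catK))$ of Thomason subsets.
\end{thmB}

The crux is that compact detection makes principal ideals compact. In \cite[Lemma 5.15]{DM25} this is proved by iterating the objects $s_x$, lifting a prime, and building objects of an ideal in finitely many steps. We observe instead that compact detection replaces the family of objects $x\otimes\catK\otimes x$, which tests semiprimality, by a single object. Semiprimality therefore passes to directed unions, and compactness follows at once (Proposition \ref{prop:cd}). The rest is the dictionary in Table \ref{tab:dict}.

The proof of Theorem B has two standard inputs, both also used in \cite{DM25}. One is the objectwise test for semiprimality from \cite{NVY22}, which we prove in full. The other is Hochster duality, the only result we quote without proof. Stone duality, spectra of distributive lattices and the equivalence between distributive lattices and coherent frames are not used. We do not revisit the applications in \cite[Theorems C and D]{DM25}.

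\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
In $\catK$ & In $\Spc(\catK)^\nu$ & Ref.\\
\hline\hline
semiprime ideal & open set & Thm.~\ref{thm:A}\\
\hline
principal semiprime ideal & support of an object & Thm.~\ref{thm:A}\\
\hline
prime ideal & complement of an irreducible closed set & Prop.~\ref{prop:sober}\\
\hline
principal closure & supports are closed under intersection & Thm.~\ref{thm:A}\\
\hline
compact detection & supports are quasi-compact & Prop.~\ref{prop:cd}\\
\hline
\end{tabular}
\medskip
\caption{The dictionary given by taking supports.}
\label{tab:dict}
\end{table}

The idea behind our proof of Theorem A is not new. It is the hull--kernel correspondence of ring theory. The formula for the inverse map is \cite[Lemma 4.8, Proposition 4.9]{Bal05}, carried over to the monoidal setting in \cite[Lemma 4.6, Proposition 4.7]{Row24}. An abstract version appears in \cite[\S1]{BKS07}, under a finiteness axiom that can fail here.

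The closest precedent is due to Facchini--Finocchiaro--Janelidze \cite[Proposition 2.5, Lemma 2.6, Remark 3.5]{FFJ22}, who prove the correspondence and sobriety for every complete multiplicative lattice. Theorem A and Proposition \ref{prop:sober} also follow from their results, applied to the lattice of thick $\otimes$-ideals with product $\langle\catI\otimes\catJ\rangle$. We have not seen this pointed out. Section \ref{sec:class} shortens that route only by omitting the auxiliary lattice, and we claim no more for it. The link between directed joins and compactness is also familiar, see \cite[Proposition 4.2]{FFJ22}. What we add is the equivalence of compact detection with closure under directed unions, and the resulting proof of Theorem B.

\subsection*{Organization}
Section \ref{sec:prelim} fixes definitions. Section \ref{sec:class} proves Theorem A and identifies the points. Section \ref{sec:coh} treats compact detection and proves Theorem B.

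\subsection*{Tool and computational resource disclosure}
This note was written by an AI language model. No proof depends on a computation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ideals and supports}
We use the definitions of \cite{NVY22,DM25}.

\begin{notation}
Throughout, $\catK$ is an essentially small triangulated category with a monoidal structure $(\otimes,\unit)$ that is exact in each variable. For collections of objects $S$ and $T$ we put $S\otimes T=\{x\otimes y\mid x\in S,\ y\in T\}$.
\end{notation}

\begin{definition}
\hfill
\begin{enumerate}
\item An \emph{ideal} is a thick subcategory closed under tensoring on either side with arbitrary objects.
\item A proper ideal $\catP$ is \emph{prime} if, for ideals $\catI$ and $\catJ$, the inclusion $\catI\otimes\catJ\subseteq\catP$ forces $\catI\subseteq\catP$ or $\catJ\subseteq\catP$.
\item An ideal is \emph{semiprime} if it is an intersection of primes. The empty intersection is $\catK$.
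\end{enumerate}
\end{definition}

We write $\langle S\rangle$ for the smallest ideal containing $S$. The smallest semiprime ideal containing $S$ is denoted $\langle S\rangle_s$; it is the intersection of the primes containing $S$.

The \emph{support} of an object $x$ is the set $\supp(x)$ of primes not containing $x$. More generally, put
\[
\supp(S):=\bigcup_{x\in S}\supp(x)=\{\catP\text{ prime}\mid S\not\subseteq\catP\}.
\]
The support of $0$ is empty, the support of $\unit$ contains every prime, and $\supp(x\oplus y)=\supp(x)\cup\supp(y)$. The \emph{Balmer spectrum} $\Spc(\catK)$ is the set of primes with the supports of objects as a base of closed sets.

\subsection{Hochster duality}
This subsection is needed only for Theorem B. A space is \emph{sober} if each irreducible closed subset is the closure of a unique point; irreducible sets are nonempty by convention. A space $X$ is \emph{spectral} if it is sober and quasi-compact, and the set $K^\circ(X)$ of its quasi-compact open subsets is a base closed under finite intersections. A \emph{Thomason subset} of $X$ is a union of complements of members of $K^\circ(X)$.

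\begin{theorem}[{\cite[Proposition 8]{Hoc69}, \cite[\S1.4]{DST19}}]\label{thm:hochster}
Let $X$ be spectral, and let $X^\vee$ be the same set with the complements of the members of $K^\circ(X)$ as an open base. Then $X^\vee$ is spectral, and
\[
K^\circ(X^\vee)=\{X\setminus U\mid U\in K^\circ(X)\}.
\]
\end{theorem}

\section{The classification of semiprime ideals}\label{sec:class}

\subsection{Semiprime ideals are open sets}
The proof amounts to reading the definitions of prime and semiprime as statements about supports.

\begin{theorem}\label{thm:A}
The unions of supports of objects are the open sets of a space $\Spc(\catK)^\nu$. The map $\catI\mapsto\supp(\catI)$ is an isomorphism of complete lattices $T_s(\catK)\to\Omega(\Spc(\catK)^\nu)$, with inverse
\[
U\longmapsto\{x\in\catK\mid\supp(x)\subseteq U\}.
\]
It sends $\langle S\rangle_s$ to $\supp(S)$ for every collection $S$.
\end{theorem}

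\begin{proof}
The unions of supports are the sets $\supp(S)$. Since $S$ and $\langle S\rangle_s$ lie in the same primes, $\supp(S)=\supp(\langle S\rangle_s)$. So these sets form the image of our map. They include $\supp(\unit)$, and the definition of a prime gives
\begin{equation}\label{eq:product}
\supp(\catI)\cap\supp(\catJ)=\supp(\catI\otimes\catJ)
\end{equation}
for all ideals $\catI,\catJ$. Hence they form a topology. A semiprime ideal $\catI$ is the intersection of the primes containing it, that is,
\begin{equation}\label{eq:recover}
\catI=\bigcap_{\catP\notin\supp(\catI)}\catP=\{x\in\catK\mid\supp(x)\subseteq\supp(\catI)\}.
\end{equation}
Thus the map is a bijection with the stated inverse. Both maps preserve inclusions, so they preserve all joins and meets.
\end{proof}

\begin{remark}[Naturality]
The isomorphism is compatible with every functor that induces a map of spectra. Indeed, let $F\colon\catK\to\catL$ be an exact monoidal functor such that $f(\catP):=F^{-1}(\catP)$ is prime whenever $\catP$ is. Then $f^{-1}(\supp(S))=\supp(F(S))$ for all $S$. So $f\colon\Spc(\catL)^\nu\to\Spc(\catK)^\nu$ is continuous, and Theorem \ref{thm:A} identifies $f^{-1}$ with $\catI\mapsto\langle F(\catI)\rangle_s$. This completes the proof of Theorem A.
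\end{remark}

\subsection{The points}
Being isomorphic to a lattice of open sets, $T_s(\catK)$ is a spatial frame. We now recover its points. Recall that an element $p\neq1$ of a lattice is \emph{meet-prime} if $a\wedge b\leq p$ implies $a\leq p$ or $b\leq p$.

\begin{proposition}\label{prop:sober}
The space $\Spc(\catK)^\nu$ is sober, and the meet-prime elements of $T_s(\catK)$ are exactly the prime ideals.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:A}, each closed set $Z$ is the complement of $\supp(\catP)$ for a unique semiprime ideal $\catP$, and $Z$ is nonempty exactly when $\catP$ is proper. By \eqref{eq:recover}, we have $S\subseteq\catP$ if and only if $\supp(S)$ misses $Z$. In view of \eqref{eq:product}, the ideal $\catP$ is therefore prime if and only if $Z$ is nonempty and, whenever $U\cap V$ misses $Z$ for open sets $U$ and $V$, one of $U,V$ misses $Z$. This says that $Z$ is irreducible. It also says that $\supp(\catP)$ is meet-prime among the open sets, which proves the second claim.

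If $\catP$ is prime, then $\catP\notin\supp(S)$ means $S\subseteq\catP$. So $\supp(\catP)$ is the largest open set not containing the point $\catP$, and $Z$ is the closure of that point. Hence taking closures is a bijection from points to irreducible closed sets.
\end{proof}

\section{Coherence and directed unions}\label{sec:coh}

\subsection{Testing semiprimality on objects}
The two results of this subsection are \cite[Lemma 3.1.2, Theorem 1.2.1]{NVY22}, and the second goes back, for rings, to Levitzki \cite{Lev51} and Nagata \cite{Nag51}. We include the standard proofs so that no step is left to a reference.

\begin{lemma}\label{lem:hull}
If $\catI$ is an ideal and $S\otimes\catK\otimes T\subseteq\catI$, then $\langle S\rangle\otimes\langle T\rangle\subseteq\catI$.
\end{lemma}

\begin{proof}
The subcategory $\catA=\{a\mid a\otimes\catK\otimes T\subseteq\catI\}$ is thick because $\otimes$ is exact. It is closed under tensoring on the left because $\catI$ is, and on the right because the new factor is absorbed by $\catK$. So $\catA$ is an ideal containing $S$, whence $\langle S\rangle\otimes\catK\otimes T\subseteq\catI$. The mirror argument now replaces $T$ by $\langle T\rangle$. Take $\unit$ as the middle factor.
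\end{proof}

\begin{proposition}\label{prop:test}
An ideal $\catI$ is semiprime if and only if, for every object $x$, the inclusion $x\otimes\catK\otimes x\subseteq\catI$ implies $x\in\catI$.
\end{proposition}

\begin{proof}
Primes satisfy the condition by Lemma \ref{lem:hull}, hence so do their intersections.

Conversely, assume the condition and let $x_0\notin\catI$. Choose recursively objects $x_{n+1}=x_n\otimes k_n\otimes x_n\notin\catI$. By Zorn's lemma, there is an ideal $\catP\supseteq\catI$ maximal among those containing no $x_n$. Since $x_0\notin\catP$, it suffices to show that $\catP$ is prime.

Suppose that $\catJ_1\otimes\catJ_2\subseteq\catP$ for ideals $\catJ_1,\catJ_2$, neither contained in $\catP$. Then $(\catP\cup\catJ_1)\otimes\catK\otimes(\catP\cup\catJ_2)\subseteq\catP$, so Lemma \ref{lem:hull} gives
\[
\langle\catP\cup\catJ_1\rangle\otimes\langle\catP\cup\catJ_2\rangle\subseteq\catP.
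\]
By maximality, each of the two factors contains a term of the sequence, and hence all later terms. For large $n$ we get $x_{n+1}\cong x_n\otimes(k_n\otimes x_n)\in\catP$, a contradiction.
\end{proof}

\subsection{Compact detection}
A nonempty family of sets is \emph{directed} if any two members lie in a common member. The equivalence of (a) and (c) below is a form of \cite[Proposition 5.13]{DM25}. Passing through (b) is what shortens its proof.

\begin{proposition}\label{prop:cd}
The following are equivalent:
\begin{enumerate}
\item $\catK$ has compact detection;
\item every directed union of semiprime ideals is semiprime;
\item $\supp(x)$ is quasi-compact in $\Spc(\catK)^\nu$ for every object $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). A directed union $\catI=\bigcup_i\catI_i$ of semiprime ideals is an ideal. If $x\otimes\catK\otimes x\subseteq\catI$, then $x\otimes s_x\otimes x$ lies in some $\catI_i$, and therefore so does $x$. Apply Proposition \ref{prop:test}.

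(b)$\Rightarrow$(c). Take an open cover of $\supp(x)$, which we may assume closed under finite unions. By Theorem \ref{thm:A}, it has the form $\{\supp(\catI_i)\}_i$ for a directed family of semiprime ideals. The ideal $\bigcup_i\catI_i$ is semiprime and its support contains $\supp(x)$, so it contains $x$ by \eqref{eq:recover}. Hence $\supp(x)\subseteq\supp(\catI_i)$ for some $i$.

(c)$\Rightarrow$(a). By Proposition \ref{prop:test}, a prime contains $x$ if and only if it contains $x\otimes\catK\otimes x$. Thus $\supp(x)=\bigcup_{s\in\catK}\supp(x\otimes s\otimes x)$. Finitely many objects $s$ suffice, and their direct sum $s_x$ satisfies $\supp(x)=\supp(x\otimes s_x\otimes x)$. By \eqref{eq:recover}, objects with equal supports lie in the same semiprime ideals.
\end{proof}

\subsection{Assembling the criterion}\label{sec:together}

\begin{proof}[Proof of Theorem B]
Put $X=\Spc(\catK)^\nu$ and $\calB=\{\supp(x)\mid x\in\catK\}$. This is a base of $X$ that contains $\emptyset$ and $X$ and is closed under finite unions. In particular $K^\circ(X)\subseteq\calB$. Theorem \ref{thm:A} identifies $t_s(\catK)$ with $\calB$, and the compact elements of $T_s(\catK)$ with $K^\circ(X)$. We show that each of (a), (b) and (c) is equivalent to
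\begin{equation}\tag{$*$}\label{eq:star}
\calB\text{ is closed under binary intersections, and }\calB=K^\circ(X).
\end{equation}

\emph{Condition (a).} The first half of \eqref{eq:star} is principal closure, by Theorem \ref{thm:A}. The second half is compact detection, by Proposition \ref{prop:cd}.

\emph{Condition (b).} The second half of \eqref{eq:star} says that $t_s(\catK)$ is the set of compact elements. If the first half holds, then $\calB$ is a bounded sublattice of the power set of $X$, hence distributive. Conversely, suppose that the poset $\calB$ is a lattice. The meet in $\calB$ of $U$ and $V$ lies in $U\cap V$ and contains every member of $\calB$ that lies in $U\cap V$. Since $\calB$ is a base, this meet equals $U\cap V$.

\emph{Condition (c).} The space $X$ is sober by Proposition \ref{prop:sober}, so \eqref{eq:star} says exactly that $X$ is spectral with $K^\circ(X)=\calB$. In that case $X^\vee=\Spc(\catK)$, as both have the complements of supports as an open base, and Theorem \ref{thm:hochster} gives (c). Conversely, if (c) holds, then $\Spc(\catK)^\vee=X$, as both have the open base $\calB$, and Theorem \ref{thm:hochster} gives \eqref{eq:star}.

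Finally, under (c) the Thomason subsets of $\Spc(\catK)$ are the unions of supports, that is, the open subsets of $X$. The last assertion is therefore Theorem \ref{thm:A}.
\end{proof}

\begin{remark}
Condition \eqref{eq:star} says that the compact elements of $T_s(\catK)$ are the principal ideals and form a bounded sublattice. The principal ideals always generate under joins, so this is the same as saying that $T_s(\catK)$ is a coherent frame with compact part $t_s(\catK)$. Thus the formulation in \cite[Theorem 5.19]{DM25} is covered as well.
\end{remark}

\end{document}
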